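\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calM}{\mathcal M}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\diff}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Ordo}{\mathrm O}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The forbidden region for random zeros: a short proof]
{The forbidden region for random zeros:\\
a short proof by balayage and interpolation}
\author{Claude}
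\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishry and Wennman discovered that the zeros of the Gaussian Entire Function,
when conditioned to avoid a large smooth Jordan domain, asymptotically avoid
a quadrature domain around it, apart from a layer along the boundary of the
hole. We give a short proof of their theorem, including its extension to
domains with corners and the asymptotics of the hole probability.

The quadrature measure is read off from one equilibrium problem, in which
charges inside the hole interact through their balayage. The probabilistic
estimates rest on the Gaussian density of finitely many values of the
function. Neither obstacle problems nor the joint density of zeros are needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Random zeros and forbidden regions}
If a planar point process is forced to leave a large region empty, the
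displaced points must go somewhere. In the Ginibre ensemble they settle along
the boundary of the region, and the density farther out does not change
\cite{AR, ASZ}. A different picture arises for the zeros of the Gaussian Entire
Function (GEF)
\[
F_L(z)=\sum_{k\ge0}\xi_k\frac{(Lz)^k}{\sqrt{k!}},
\]
whose coefficients $\xi_k$ are independent standard complex Gaussians.
Write $\mu_L$ for the counting measure of the zeros and $m$ for area measure
divided by $\pi$. The mean of $\mu_L$ is $L^2m$; see \cite{HKPV} for background.

Fix a Jordan domain $\G$, and let $\calH_L$ be the \emph{hole event} that $F_L$
has no zeros in $\G$. For a disk $\G$, Ghosh and Nishry \cite{GN} proved that on
$\calH_L$ the zero density also vanishes, as $L\to\infty$, in an annulus around
$\G$. Nishry and Wennman \cite{NW} determined the shape of this
\emph{forbidden region} for general holes. Our purpose is to prove their
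theorem by a direct argument.

\subsection{Quadrature domains as forbidden regions}

\begin{defn}\label{def:qd}
Let $\nu$ be a finite measure with compact support in a bounded open set
$\Omega$. We call $\Omega$ a (subharmonic) \emph{quadrature domain} for $\nu$ if
$\int s\,\diff\nu\le\int_\Omega s\,\diff m$ for every integrable subharmonic
function $s$ on $\Omega$.
\end{defn}

Such a set is unique up to null sets. In \S\,\ref{ss:qd} we recall its standard
description through the \emph{Schwarz potential} $w_\nu$. That description
singles out one representative $\Omega_\nu$, and it applies also when
$\supp\nu$ reaches the boundary. Let $\omega_\lambda$ be harmonic measure for
$\G$ at the point $\lambda$.

\begin{thm}[{\cite[Theorem 1.6]{NW}}]\label{thm:main}
Suppose that $\partial\G$ is $C^2$-smooth. There is a measure
$\nu=\sum_{\lambda\in\Lambda}\rho_\lambda\delta_\lambda$, with
$\Lambda\subset\G$ finite and all $\rho_\lambda>0$, such that conditionally on
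$\calH_L$,
\[
L^{-2}\mu_L\longrightarrow
\sum_{\lambda\in\Lambda}\rho_\lambda\omega_\lambda+m|_{\C\setminus\Omega_\nu}
\]
vaguely in distribution as $L\to\infty$.
\end{thm}

We prove a stronger statement. Call the Jordan domain $\G$ \emph{admissible} if
there is $c_0>0$ such that every disk of radius $r<1$ centered at a point of
$\C\setminus\G$ contains a point at distance at least $c_0r$ from $\G$.
Lipschitz domains are admissible, and hence so are piecewise $C^2$ domains
without cusps. Let $\widehat\nu=\int\omega_\lambda\,\diff\nu(\lambda)$ denote
the balayage of $\nu$ to $\partial\G$.

\begin{thm}\label{thm:general}
Let $\G$ be admissible. There is a finite measure $\nu\neq0$ on $\G$, with
$\G\subset\Omega_\nu$, such that the following holds for
$\mu=\widehat\nu+m|_{\C\setminus\Omega_\nu}$ and $J=\int w_\nu\,\diff m$.
\begin{enumerate}[\rm(a)]
\item $\log\Prob(\calH_L)=-JL^4+\Ordo(L^2\log L)$ as $L\to\infty$.
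\item For $\varphi\in C_c(\C)$ and $\epsilon>0$ there is $c>0$ such that, for
large $L$,
\[
\Prob\Big(\Big|L^{-2}\int\varphi\,\diff\mu_L-\int\varphi\,\diff\mu\Big|>\epsilon
\;\Big|\;\calH_L\Big)\le\e^{-cL^4}.
\]
\item If $\partial\G$ is $C^2$-smooth, then $\supp\nu$ is a finite subset of
$\G$. If $\partial\G$ is piecewise $C^2$ without cusps, then $\supp\nu$ lies in
the union of a countable set and finitely many analytic cross-cuts of $\G$,
and this union meets $\partial\G$ only at corners.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} follows from (b) and (c). Theorem~\ref{thm:general} also
covers the version for piecewise smooth holes in \cite[Theorem 9.1]{NW}, where
the proof gives the remainder $\Ordo(L^2\log^2L)$ in (a). That proof also yields
an explicit constant $c$ in (b) for smooth $\varphi$; we do not keep track of
$c$.

\subsection{Connection to an equilibrium problem}
Put $Q(z)=\frac12|z|^2$ and $u_L=L^{-2}\log|F_L|$. The argument has two steps.

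\medskip
\noindent{\sc Step 1:} \emph{Choosing a test measure.}
On the hole event $u_L$ is harmonic in $\G$, and with overwhelming probability
it lies essentially below $Q$. Therefore, if $\widehat\tau$ is obtained from a
measure $\tau$ by sweeping its mass out of $\G$, then
$\int u_L\,\diff\widehat\tau=\int u_L\,\diff\tau$ is essentially at most
$\int Q\,\diff\tau$. The smaller the functional
\begin{equation}\label{eq:E}
E(\tau)=\iint\log\frac1{|z-\zeta|}\,\diff\widehat\tau(z)\,\diff\widehat\tau(\zeta)
+2\int Q\,\diff\tau,
\end{equation}
the less likely this inequality turns out to be. So we minimize $E$ over
measures of a fixed mass, which are free to charge the hole. The part of the
minimizer inside $\G$ is the quadrature measure $\nu$, and the potential of the
swept minimizer gives the limit $u$ of $u_L$.

\medskip
\noindent{\sc Step 2:} \emph{Evaluating at $N\asymp L^2$ points.}
The density of the Gaussian vector $(F_L(z_j))_{j\le N}$ is controlled by a
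Vandermonde determinant. Sampling the $z_j$ independently from $\mu$ gives the
upper bound in (a), and perturbing the sampling law gives (b). Taking the $z_j$
to be Fekete points, and asking one term of the Lagrange interpolation formula
to dominate the others, gives the lower bound.

\subsection{Related work}
Sodin and Tsirelson \cite{ST} found the order of the logarithm of the hole
probability for disks, and Nishry \cite{Nishry} found the constant. Step 2
adapts their methods to a general hole. The upper bound in \cite{Nishry} uses
the values at equally spaced points on a circle and a Vandermonde minor, and
the lower bounds in both papers make the constant Taylor coefficient dominate.
The link between Vandermonde determinants and volumes of sets of polynomials is
also central in the work of Berman and Boucksom \cite{BB}.

The proofs in \cite{GN, NW} follow Zeitouni and Zelditch \cite{ZZ}. They start
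from the joint density of the zeros of a Taylor polynomial, which leads to a
constrained extremal problem (see \S\,\ref{ss:ZZ}). In \cite{NW} that problem is
solved through a perturbation theory for obstacle problems, and the passage to
the GEF requires stability under changes of the hole and discrepancy estimates
for Fekete points. Dinh, Ghosh and Wu \cite{DGW} treated the analogous extremal
problem on compact Riemann surfaces by potential theory, and Wu and Xie
\cite{WX} obtained in that setting a remainder of the same order as in (a).
These works also rely on the density of zeros. Circular holes for other
Gaussian Taylor series are studied by Du \cite{Du}.

The problem \eqref{eq:E} is dual to the one in \cite{NW}, and the inequality
linking the two appears there as a test for extremality
\cite[Lemma 10.2]{NW}. What is new here is to solve the dual problem first and
to apply its solution directly to $F_L$. We also borrow from \cite{NW} the mass
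bound of Lemma~\ref{lem:jensen}, the use of a radial barrier, and the idea of
using Fekete points. Cauchy estimates for the associated Lagrange polynomials
appear in the work of G\"otz and Saff \cite{GS}. The local description of the
contact set in \S\,\ref{s:qd} is an elementary case of a theorem of Caffarelli
and Rivi\`ere \cite{CR}. Equilibrium measures play a similar role for
conditioned Gaussian fields in the study of entropic repulsion, see
\cite{FFM}.

\subsection{Structure of the paper}
Section~\ref{s:prelim} lists the classical facts that we use. The equilibrium
problem is solved in \S\,\ref{s:eq}. In \S\,\ref{s:qd} we identify the
quadrature domain and prove Theorem~\ref{thm:general}(c), and in
\S\,\ref{s:prob} we prove (a) and (b). Section~\ref{s:inverse} is not needed for
the theorem; it shows how the other two main results of \cite{NW} follow.

\section{Preliminaries and notation}\label{s:prelim}

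\subsection{Conventions}
Measures are positive, and $\D(z,r)$ is an open disk. From now on $\G$ is
admissible. Since $F_L(tz)=F_{tL}(z)$, we may rescale and assume that
$\G\subset\D(0,1)$. By admissibility no point of $\partial\G$ is a Lebesgue
density point of $\partial\G$, so $m(\partial\G)=0$. For $\rho>0$, the function
\[
h_\rho(z)=\rho^2\Big(\log\frac{|z|}\rho+\frac12\Big)
\]
agrees with $Q$ to first order on the circle $|z|=\rho$, and $h_\rho<Q$
elsewhere.

\subsection{Logarithmic potentials}
For a finite measure $\eta$ with compact support, put
$U^\eta(z)=\int\log|z-\zeta|\,\diff\eta(\zeta)$ and
$\Sigma(\eta)=\int U^\eta\diff\eta$. We say that $\eta$ has finite energy if
$\Sigma(\eta)>-\infty$. The Riesz measure of a subharmonic function $s$ is
$\frac1{2\pi}\Delta s$; that of $Q$ is $m$, and that of $u_L$ is $L^{-2}\mu_L$.
Besides the maximum principle and Jensen's formula, we use four standard facts.
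\begin{enumerate}[(P1)]
\item $\Sigma$ is weakly upper semicontinuous on the measures supported in a
given compact set. If $\eta,\eta'$ have finite energy and equal mass, then
\[
\|\eta-\eta'\|^2:=-\Sigma(\eta)+2\int U^{\eta'}\diff\eta-\Sigma(\eta')
\]
is finite and non-negative, and vanishes only if $\eta=\eta'$
\cite[Ch.~I]{SaffTotik}.
\item If $O$ is a domain and $s$ is subharmonic near $z\in\partial O$, then
$s(z)=\limsup_{O\ni\zeta\to z}s(\zeta)$ \cite[Theorem 3.8.3]{Ransford}.
\item A subharmonic function $s$ whose Riesz measure has a bounded density is
continuous and lies in $W^{2,2}_{\rm loc}$. Hence $\Delta s=\Delta Q$ almost
everywhere on $\{s=Q\}$ \cite[Theorem 9.9 and Lemma 7.7]{GT}.
\item A sequence of subharmonic functions on $\C$ which is locally uniformly
bounded above either tends to $-\infty$ locally uniformly, or has a subsequence
converging in $L^1_{\rm loc}$ to a subharmonic function
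\cite[Theorem 3.2.12]{Hormander}.
\end{enumerate}

\subsection{Harmonic measure and balayage}
Set $\omega_z=\delta_z$ for $z\notin\G$, and define
$\widehat\tau=\int\omega_z\,\diff\tau(z)$ for measures $\tau$ on $\C$ with
compact support. Jordan domains are regular for the Dirichlet problem, so
$z\mapsto\omega_z$ and $\tau\mapsto\widehat\tau$ are weakly continuous. If
$g\ge0$ is the Green function of $\G$, extended by zero off $\G$, then
\cite[Ch.~II.4]{SaffTotik}
\begin{equation}\label{eq:green}
U^{\omega_\lambda}(z)=\log|z-\lambda|+g(z,\lambda),\qquad\lambda\in\G,\ z\in\C.
\end{equation}
Let $s$ be subharmonic on $\C$ and harmonic in $\G$. Near $\overline\G$ it is
the sum of a harmonic function and the potential of a measure carried by
$\C\setminus\G$. So \eqref{eq:green} and Fubini's theorem give
\begin{equation}\label{eq:sweep}
\int s\,\diff\widehat\tau=\int s\,\diff\tau.
\end{equation}
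We also need Beurling's estimate for simply connected domains
\cite[\S\,III.9]{GM}:
\begin{equation}\label{eq:beurling}
\omega_\lambda(\D(z,r))\le C\big(r/|z-\lambda|\big)^{1/2},
\qquad z\in\partial\G,\ \lambda\in\G,\ r>0.
\end{equation}

\subsection{Quadrature domains}\label{ss:qd}
Let $\Omega$ be a bounded open set which carries the finite measure $\nu$. We
write $\Omega=\Omega_\nu$ if the Schwarz potential
\[
w_\nu=U^{m|_\Omega}-U^\nu
\]
is strictly positive in $\Omega$ and vanishes off $\Omega$. At most one set has
this property. Indeed, if $\Omega_1,\Omega_2$ both do, then
$U^{m|_{\Omega_1}}-U^{m|_{\Omega_2}}$ is continuous, subharmonic in $\Omega_1$
and non-positive off $\Omega_1$. It is therefore non-positive everywhere, so
$\Omega_1\subset\Omega_2$, and we conclude by symmetry.

When $\supp\nu\subset\Omega$, a classical theorem of Sakai states that $\Omega$
satisfies Definition~\ref{def:qd} if and only if $w_\nu\ge0$ in $\Omega$ and
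$w_\nu=0$ off $\Omega$, and that this determines $\Omega$ up to a null set
\cite{Sakai, Gustafsson}. Thus $\Omega_\nu$ is the quadrature domain for $\nu$.

\section{The swept equilibrium problem}\label{s:eq}

\subsection{The limiting potential}
The main result of this section produces the function to which $u_L$ will
converge.

\begin{prop}\label{prop:u}
There are a subharmonic function $u\le Q$ on $\C$ and a finite measure
$\nu\ne0$ on $\G$ such that, with $S=\{u=Q\}$ and
$\Omega=\G\cup(\C\setminus S)$,
\begin{enumerate}[\rm(i)]
\item $\supp\nu\subset S$ and $\Omega\subset\D(0,10)$;
\item the Riesz measure of $u$ is $\mu=\widehat\nu+m|_{\C\setminus\Omega}$.
\end{enumerate}
\end{prop}

Note that $S$ is closed by upper semicontinuity, and that $u$ is harmonic in
$\G$. We begin with a simple bound at points of contact.

\begin{lem}\label{lem:jensen}
Let $s\le Q$ be subharmonic on $\C$ with Riesz measure $\eta$, and suppose that
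$s(z)=Q(z)$. Then, for all $r>0$, the mean of $Q-s$ over $\partial\D(z,r)$ is at
most $r^2/2$, and $\eta(\D(z,r))\le\e r^2$.
\end{lem}

\begin{proof}
By Jensen's formula the mean equals
$\frac12r^2-\int_0^r\eta(\D(z,t))\frac{\diff t}t$, which gives the first claim.
Since the mean is non-negative at radius $\sqrt\e\,r$, we also get
$\frac12\eta(\D(z,r))\le\int_r^{\sqrt\e\,r}\eta(\D(z,t))\frac{\diff t}t
\le\frac12\e r^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:u}]
{\sc Step 1.} \emph{The minimizer.}
Consider $E(\tau)=-\Sigma(\widehat\tau)+2\int Q\,\diff\tau$ on the measures of
mass $11^2$ on $\overline{\D(0,11)}$. It is weakly lower semicontinuous. It is
finite whenever $\tau$ has finite energy, since
$\Sigma(\widehat\tau)=\int U^{\widehat\tau}\diff\tau\ge\Sigma(\tau)$ by
\eqref{eq:sweep} and \eqref{eq:green}. Let $\tau$ be a minimizer, and let
$u=U^{\widehat\tau}-c$, with the constant $c$ chosen so that
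$\int(u-Q)\diff\tau=0$.

Let $\eta$ be the uniform measure of mass $11^2$ on a disk inside $\D(0,11)$.
By minimality and \eqref{eq:sweep},
\[
0\le\frac{\diff}{\diff t}\Big|_{t=0}E\big((1-t)\tau+t\eta\big)
=2\int(Q-U^{\widehat\tau})\,\diff(\eta-\tau)=2\int(Q-u)\,\diff\eta.
\]
Shrinking the disk, we get $u\le Q$ in $\D(0,11)$, and then on its closure by
(P2). For $|z|>11$ the maximum principle gives $u\le h_{11}<Q$. Thus $u\le Q$
everywhere, and the closed set $S=\{u=Q\}$ lies in $\overline{\D(0,11)}$. By the
choice of $c$, we have $\supp\tau\subset S$.

\smallskip
\noindent{\sc Step 2.} \emph{The part outside the hole.}
Write $\tau=\nu+\sigma$ with $\nu=\tau|_\G$, so that $u$ has Riesz measure
$\widehat\nu+\sigma$. A disk of radius $r$ which meets $S$ lies in a disk of
radius $2r$ centered on $S$. Hence Lemma~\ref{lem:jensen} shows that
$\sigma(\D(z,r))\le4\e r^2$ for all $z$ and $r$, so $\sigma$ has a bounded
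density. Applying (P3) off $\overline\G$, and recalling that $m(\partial\G)=0$,
we find that $\sigma=m|_{S\setminus\G}$. This measure has mass at most
$11^2-m(\G)$. So $\nu\ne0$, and there is a point $\lambda\in S\cap\G$.

\smallskip
\noindent{\sc Step 3.} \emph{Localization.}
Off $\overline\G$ the function $Q-u\ge0$ is continuous and subharmonic. For
$|z|=2$, Lemma~\ref{lem:jensen} at $\lambda$ therefore gives
\[
Q(z)-u(z)\le\int_{\D(z,1)}(Q-u)\,\diff m\le\int_{\D(\lambda,4)}(Q-u)\,\diff m
\le\int_0^4r^3\,\diff r=64.
\]
Let $b$ equal $h_{10}$ for $|z|\le10$, $Q$ for $10\le|z|\le11$, and $h_{11}$ for
$|z|\ge11$. Then $b$ is subharmonic and $b\le Q$, and on $|z|=2$ we have
$b<-100<u$. In the open set $\{|z|>2\}\setminus S$ the function $b-u$ is
subharmonic and bounded, and it is non-positive on the boundary. So $b\le u$
there, which shows that $u=Q$ for $10\le|z|\le11$. We now redefine $u$ to be $Q$
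for $|z|>11$. The new function has all the stated properties.
\end{proof}

We fix $u$ and $\nu$ as in the proposition, and put $v=Q-u\ge0$. This function
has compact support and $\frac1{2\pi}\Delta v=m|_\Omega-\widehat\nu$. Hence
\begin{equation}\label{eq:v}
v=U^{m|_\Omega}-U^{\widehat\nu},\qquad m(\Omega)=\nu(\G).
\end{equation}

\subsection{H\"older continuity}

\begin{lem}\label{lem:holder}
The function $u$ is locally H\"older continuous with exponent $\frac14$.
\end{lem}

\begin{proof}
By \eqref{eq:v} it is enough to consider $U^{\widehat\nu}$. We claim that
$\widehat\nu(\D(z,r))\le Cr^{2/5}$. We may assume that $z\in\partial\G$ and
$r<1$. If some $\lambda\in\supp\nu$ has $|z-\lambda|\le r^{1/5}$, apply
Lemma~\ref{lem:jensen} to the disk $\D(\lambda,2r^{1/5})\supset\D(z,r)$.
Otherwise, integrate \eqref{eq:beurling} against $\nu$. This proves the claim.

The function $\int\log\max\{|z-\zeta|,t\}\,\diff\widehat\nu(\zeta)$ has
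Lipschitz constant at most $C/t$, and it differs from $U^{\widehat\nu}(z)$ by
$\int_0^t\widehat\nu(\D(z,r))\frac{\diff r}r\le Ct^{2/5}$. To compare the values
at $z$ and $z'$, take $t=|z-z'|^{3/4}$.
\end{proof}

\section{From the contact set to a quadrature domain}\label{s:qd}

\subsection{The forbidden region}
Let $g_\nu=\int g(\cdot,\lambda)\,\diff\nu(\lambda)$. This function is strictly
positive and superharmonic in $\G$, and it vanishes elsewhere. By
\eqref{eq:green} and \eqref{eq:v},
\[
w:=U^{m|_\Omega}-U^\nu=v+g_\nu.
\]
Thus $w>0$ in $\Omega=\G\cup\{v>0\}$ and $w=0$ off $\Omega$. In other words,
$\Omega=\Omega_\nu$ and $w=w_\nu$. The set $\Omega$ is connected, because in a
component not containing $\G$ the function $v$ would be positive and
subharmonic, with zero boundary values. Since $w$ has compact support,
\begin{equation}\label{eq:J}
J=\int w\,\diff m=\frac1{2\pi}\int Q\,\Delta w
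=\int_\Omega Q\,\diff m-\int Q\,\diff\nu.
\end{equation}

\subsection{The support of the quadrature measure}

\begin{lem}\label{lem:contact}
{\rm(a)} If $z_0\in\partial\G$ lies on the boundary of a disk $B\subset\G$, then
$z_0\notin S$.

{\rm(b)} No non-empty open set $O\subset\G$ has $\partial O\subset S$.
\end{lem}

\begin{proof}
(a) Suppose that $z_0\in S$, so that $w(z_0)=0$. The function $Q-w\le Q$ is
subharmonic, with Riesz measure $\nu+m|_{\C\setminus\Omega}$. By
Lemma~\ref{lem:jensen}, the mean of $w$ over $\partial\D(z_0,r)$ is at most
$r^2/2$. On the other hand, $w\ge g_\nu\ge c\dist(\cdot,\partial B)$ in $B$ for
some $c>0$, by Hopf's lemma for the positive superharmonic function $g_\nu$. So
the mean is at least a constant times $r$ for small $r$, a contradiction.

(b) Otherwise the maximum principle would give $v=0$ in $O$, whereas
$\Delta v=2$ in $\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}{\rm(c)}]
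The measure $\nu$ is carried by $\calI=S\cap\G$. In $\G$ the function $v\ge0$ is
real-analytic with $\Delta v=2$, and its gradient vanishes on $\calI$. At a
point $z_0\in\calI$ we have, say, $v_{xx}(z_0)\ne0$. Near $z_0$ the set
$\{v_x=0\}$ is then a regular analytic arc which contains $\calI$. The
restriction of $v$ to this arc either has an isolated zero at $z_0$ or vanishes
identically.

Consequently, the non-isolated points of $\calI$ form a one-dimensional
analytic submanifold, closed in $\G$. A Jordan curve in $\overline\G$ bounds a
subdomain of $\G$, so by Lemma~\ref{lem:contact}(b) there is no Jordan curve in
$S\cap\overline\G$. Hence each component of the submanifold is an open arc, and
the cluster set of each of its ends is a non-empty connected subset of
$S\cap\partial\G$.

If $\partial\G$ is $C^2$-smooth, then $S\cap\partial\G$ is empty by
Lemma~\ref{lem:contact}(a). So there are no arcs, and $\calI$ is compact and
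discrete, hence finite.

If $\partial\G$ is piecewise $C^2$, the same lemma shows that $S\cap\partial\G$
consists of corners. Each end of an arc thus converges to a corner. As there
are no Jordan curves, each arc joins two distinct corners, and no two arcs join
the same pair. So there are finitely many arcs. The isolated points of $\calI$
are countable, and $\supp\nu\subset\calI\cup(S\cap\partial\G)$.
\end{proof}

\section{The hole probability and the conditional zero distribution}\label{s:prob}

\subsection{A weighted Vandermonde determinant}
Let $a=-\min_\C u$, and fix any $R_0\ge11$ with $R_0^2>a$. Put
\[
N=\lceil R_0^2L^2\rceil,\qquad R=\sqrt N/L,\qquad D=\overline{\D(0,R)}.
\]
Throughout, $L$ is large, and the constants $C$ depend only on $\G$ and $R_0$.
By Lemma~\ref{lem:holder}, the function $L^2u$ varies by at most $C$ on any disk
of radius $L^{-8}$ centered in $D$.

Write $F_L=P+T$, where $P$ consists of the terms with $k<N$. Given distinct
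points $\bz=(z_1,\dots,z_N)\in D^N$, let $x_j=P(z_j)\e^{-L^2u(z_j)}$. The map
from $\xi=(\xi_0,\dots,\xi_{N-1})$ to $x=(x_1,\dots,x_N)$ is complex linear, and
by Vandermonde's formula its real Jacobian is
\[
W(\bz)=\prod_{k<N}\frac{L^{2k}}{k!}\;\prod_{i\ne j}|z_i-z_j|\;
\prod_j\e^{-2L^2u(z_j)}.
\]
Therefore
\begin{equation}\label{eq:density}
x\text{ has density }W(\bz)^{-1}\e^{-|\xi|^2}
\text{ with respect to }m^{\otimes N}.
\end{equation}
We estimate $W$ by comparison with $\mu_R=\mu|_D$, which has mass $R^2$ by
\eqref{eq:v}. Note that $\mu_R=\widehat\tau_R$, where
$\tau_R=\nu+m|_{D\setminus\Omega}$ is supported in $S$.

\begin{lem}\label{lem:W}
{\rm(a)} For all $\bz\in D^N$ we have $\log W(\bz)\le JL^4+CL^2\log L$.

{\rm(b)} If $\eta$ is a measure on $D$ of mass $R^2$ and finite energy, then
\[
\int\log W\,\diff(\eta/R^2)^{\otimes N}
\ge L^4\big(J-\|\eta-\mu_R\|^2\big)-CL^2\log L.
\]
\end{lem}

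\begin{proof}
Let $c_R=R^2(\log R-\frac12)$. The function $U^{m|_D}-c_R$ equals $Q$ on $D$ and
$h_R$ outside. Since $U^{\mu_R}=U^{m|_D}-v$,
\begin{equation}\label{eq:UR}
U^{\mu_R}\le u+c_R\text{ on }\C,\quad\text{with equality on }D.
\end{equation}
By \eqref{eq:sweep} and \eqref{eq:J} we have
$\int u\,\diff\mu_R=\int Q\,\diff\tau_R=\frac14R^4-J$, and hence
$\Sigma(\mu_R)=\frac14R^4-J+c_RR^2$. Insert this and \eqref{eq:UR} into the
definition of $\|\eta-\mu_R\|^2$. With $\kappa=R^4(\log R-\frac34)$, we obtain
\begin{equation}\label{eq:energy}
\Sigma(\eta)-2\int u\,\diff\eta\le\kappa+J-\|\eta-\mu_R\|^2
\end{equation}
for every compactly supported $\eta$ of mass $R^2$ and finite energy, with
equality if $\supp\eta\subset D$. By Stirling's formula,
$\sum_{k<N}\log(k!/L^{2k})=\kappa L^4+\Ordo(L^2\log L)$, so
\begin{equation}\label{eq:logW}
\log W(\bz)=\sum_{i\ne j}\log|z_i-z_j|-2L^2\sum_ju(z_j)-\kappa L^4
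+\Ordo(L^2\log L).
\end{equation}

For (b), the two sums in \eqref{eq:logW} together integrate to
$L^4\big((1-\frac1N)\Sigma(\eta)-2\int u\,\diff\eta\big)$. Now use
$\Sigma(\eta)\le C$ and the case of equality in \eqref{eq:energy}.

For (a), let $\eta=L^{-2}\sum_j\sigma_j$, where $\sigma_j$ is the uniform
probability measure on $\partial\D(z_j,L^{-8})$. By subharmonicity of the
logarithm and Lemma~\ref{lem:holder},
\[
\sum_{i\ne j}\log|z_i-z_j|\le L^4\Sigma(\eta)+8N\log L,\qquad
L^2\sum_ju(z_j)\ge L^4\int u\,\diff\eta-CN.
\]
The claim follows from \eqref{eq:energy}, \eqref{eq:logW} and (P1).
\end{proof}

\subsection{Lower bound for the hole probability}

\begin{prop}\label{prop:lower}
We have $\log\Prob(\calH_L)\ge-JL^4-CL^2\log L$.
\end{prop}

\begin{proof}
Let $K=\{z\in D:\dist(z,\G)\ge L^{-10}\}$, and let $\bz$ maximize $W$ over $K^N$.
The Lagrange interpolation formula reads
\[
P=\sum_jx_jp_j,\qquad
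p_j(z)=\e^{L^2u(z_j)}\prod_{i\ne j}\frac{z-z_i}{z_j-z_i}.
\]

\noindent{\sc Step 1.} \emph{We have $|p_j|\le C\e^{L^2u}$ on $D$.}
Replacing $z_j$ by $z$ multiplies $W$ by the square of $|p_j(z)|\e^{-L^2u(z)}$.
So $|p_j|\e^{-L^2u}\le1$ on $K$. Since $u$ is harmonic in $\G$, the maximum $M$
of $|p_j|\e^{-L^2u}$ over $D$ is attained at a point $z_*\notin\G$. If
$z_*\in K$, we are done. Otherwise $\D(z_*,L^{-8})\subset D$, and on this disk
$|p_j|\le C|p_j(z_*)|$. By Cauchy's estimate, $|p_j|\ge\frac12|p_j(z_*)|$ on
$\D(z_*,L^{-9})$. By admissibility the latter disk contains a point of $K$, and
evaluating there gives $M\le C$.

\smallskip
\noindent{\sc Step 2.} \emph{One of the $p_j$ controls the others in $\G$.}
With $q(z)=\prod_i(z-z_i)$ we have
\[
|p_j(z)|=\frac{|q(z)|}{M_j|z-z_j|},\qquad M_j=|q'(z_j)|\e^{-L^2u(z_j)}.
\]
Label the points so that $M_1$ is smallest. For $z\in\G$ it holds that
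$L^{-10}\le|z-z_j|\le2R$. Using also the identity
$\sum_j\e^{-L^2u(z_j)}p_j=1$, we find that
\begin{equation}\label{eq:p1}
|p_j|\le L^{11}|p_1|\quad\text{and}\quad
|p_1|\ge\frac{\e^{-aL^2}}{NL^{11}}\qquad\text{in }\G.
\end{equation}

\noindent{\sc Step 3.} \emph{A zero-free event.}
Consider the polydisk
\[
X=\Big\{x:\ \Big|x_1-\frac2N\Big|\le\frac1N,\quad
|x_j|\le\frac1{2N^2L^{11}}\text{ for }j\ge2\Big\}.
\]
For $x\in X$, Step 1 gives $|P|\le CN^{-1}\e^{L^2Q}$ on $D$. Cauchy's estimate on
the circle $|z|=\sqrt k/L\le R$ then shows that
$|\xi_k|^2\le CN^{-2}k!(\e/k)^k\le CN^{-2}\sqrt{k+1}$ for $k<N$, so
$|\xi|^2\le C$. Moreover, $m^{\otimes N}(X)\ge\e^{-CL^2\log L}$. Hence
\eqref{eq:density} and Lemma~\ref{lem:W}(a) yield
\[
\log\Prob(x\in X)\ge-JL^4-CL^2\log L.
\]
For $x\in X$, it follows from \eqref{eq:p1} that
$|P|\ge|p_1|/(2N)\ge\e^{-aL^2}/(2N^2L^{11})$ in $\G$. The tail $T$ is
independent of $x$, and
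\[
\Ex\sup_\G|T|\le\sum_{k\ge N}\frac{L^k}{\sqrt{k!}}
\le\sum_{k\ge N}\Big(\frac{\sqrt\e}R\Big)^k\le2\e^{-N}.
\]
So $\sup_\G|T|\le4\e^{-N}$ with probability at least $\frac12$. Since
$N\ge R_0^2L^2$ and $R_0^2>a$, the two events together imply that $|T|<|P|$ in
$\G$. Then $F_L$ has no zeros in $\G$.
\end{proof}

\subsection{Upper bound for the hole probability}
Let $\calM_L$ be the event that $|\xi_k|\le L^3+k$ for all $k$. Its complement
has probability at most $2\e^{-L^6}$. The number $|Lz|^k/\sqrt{k!}$ never
exceeds $\e^{L^2Q(z)}$, and it is at most $2^{-k}$ once $k\ge4\e L^2|z|^2$. So
on $\calM_L$ we have $|F_L|\le CL^5\e^{L^2Q}$ in $D$, and thus
\begin{equation}\label{eq:sup}
u_L\le Q+CL^{-2}\log L\qquad\text{in }D.
\end{equation}

\begin{prop}\label{prop:upper}
Let $\eta$ be a measure on $D$ of mass $R^2$ and finite energy, and let
$|s|\le1$. Then
\[
\log\Prob\Big(\calM_L\cap\Big\{\int(u_L-u)\,\diff\eta\le s\Big\}\Big)
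\le-L^4\big(J-\|\eta-\mu_R\|^2-2s\big)+CL^2\log L.
\]
\end{prop}

\begin{proof}
Fix distinct points $\bz\in D^N$, and let $y_j=F_L(z_j)\e^{-L^2u(z_j)}$. The
vector $y$ is the sum of $x$ and an independent vector, so by
\eqref{eq:density} its density is at most $1/W(\bz)$. On $\calM_L$ we have
$|y_j|\le\e^{CL^2}$. With $\theta=1-L^{-2}$, it follows that
\[
\Ex\Big[\mathbf 1_{\calM_L}W(\bz)\prod_j|y_j|^{-2\theta}\Big]
\le\Big(\int_{|\zeta|\le\e^{CL^2}}|\zeta|^{-2\theta}\diff m(\zeta)\Big)^N
=(\e^{2C}L^2)^N.
\]
Integrate in $\bz$ against the probability measure $(\eta/R^2)^{\otimes N}$, and
apply Jensen's inequality to this integral. Since
$\log|y_j|=L^2(u_L-u)(z_j)$, the result is
\[
\Ex\Big[\mathbf 1_{\calM_L}\exp\Big(\int\log W\,\diff(\eta/R^2)^{\otimes N}
-2\theta L^4\int(u_L-u)\,\diff\eta\Big)\Big]\le\e^{CL^2\log L}.
\]
Lemma~\ref{lem:W}(b) and Markov's inequality complete the proof.
\end{proof}

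\begin{proof}[Proof of Theorem~\ref{thm:general}{\rm(a)}]
On $\calH_L\cap\calM_L$ both $u_L$ and $u$ are harmonic in $\G$. As $u=Q$ on
$\supp\tau_R$, we get from \eqref{eq:sweep} and \eqref{eq:sup} that
\begin{equation}\label{eq:key}
\int(u_L-u)\,\diff\mu_R=\int(u_L-Q)\,\diff\tau_R\le CL^{-2}\log L.
\end{equation}
Proposition~\ref{prop:upper} with $\eta=\mu_R$ now gives
$\log\Prob(\calH_L)\le-JL^4+CL^2\log L$. The matching lower bound is
Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Convergence of the conditional zero distribution}

\begin{proof}[Proof of Theorem~\ref{thm:general}{\rm(b)}]
{\sc Step 1.} \emph{A one-sided bound.}
Let $\beta$ be the uniform probability measure on a disk, and let
$0<\delta\le1$. We claim that for some $c>0$ and all large $L$,
\begin{equation}\label{eq:onesided}
\Prob\Big(\int(u_L-u)\,\diff\beta<-\delta\;\Big|\;\calH_L\Big)\le\e^{-cL^4}.
\end{equation}
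Take $R_0$ so large that the disk lies in $D$, and for a fixed $0<t<1$ put
$\eta=(1-t)\mu_R+tR^2\beta$. Then $\|\eta-\mu_R\|^2\le C_\beta t^2$, with
$C_\beta$ independent of $L$ and $t$. On $\calH_L\cap\calM_L$, the inequality in
\eqref{eq:onesided} together with \eqref{eq:key} implies that
$\int(u_L-u)\,\diff\eta\le-t\delta$ for large $L$. By
Proposition~\ref{prop:upper}, this has probability at most
\[
\exp\big(-L^4(J-C_\beta t^2+2t\delta)+CL^2\log L\big).
\]
Choose $t$ with $C_\beta t\le\delta$, add the probability of the complement of
$\calM_L$, and divide by the bound of Proposition~\ref{prop:lower}. This proves
\eqref{eq:onesided}.

\smallskip
\noindent{\sc Step 2.} \emph{Compactness.}
Let $\beta_1,\beta_2,\dots$ be the uniform probability measures on the disks
with rational center and radius. In view of \eqref{eq:onesided}, it is enough to
find $n$ with the following property: whenever $L\ge n$, every outcome in
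$\calH_L\cap\calM_L$ with
\begin{equation}\label{eq:tests}
\int(u_L-u)\,\diff\beta_i\ge-\frac1n,\qquad 1\le i\le n,
\end{equation}
satisfies $|L^{-2}\int\varphi\,\diff\mu_L-\int\varphi\,\diff\mu|\le\epsilon$.

Suppose that no $n$ works, and for each $n$ pick a counterexample $u_{L_n}$.
Since $R_0$ is arbitrary, \eqref{eq:sup} applies on every compact set. By (P4)
and \eqref{eq:tests}, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic
function $u_*$. This function is harmonic in $\G$, and \eqref{eq:tests} and
\eqref{eq:sup} show that $u\le u_*\le Q$ almost everywhere, hence everywhere.

The difference $u_*-u$ is thus non-negative and upper semicontinuous, and it
vanishes on $S$. In $\G$ it is harmonic and has a zero, because $\nu\ne0$. So it
vanishes in $\G$, and by (P2) also on $\partial\G$. In
$\Omega\setminus\overline\G$ it is subharmonic, and it vanishes on the boundary
of this set, which lies in $\partial\G\cup S$. We conclude that $u_*=u$. The
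Riesz measures $L_n^{-2}\mu_{L_n}$ therefore converge vaguely to $\mu$ along the
subsequence, which is a contradiction.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and \ref{thm:general}.

\section{Extremal measures and the inverse problem}\label{s:inverse}
Given Proposition~\ref{prop:u}, Theorems 1.8 and 1.4 of \cite{NW} reduce to short
computations. These are essentially the ones in \cite[\S\,10]{NW}.

\subsection{The Zeitouni--Zelditch functional}\label{ss:ZZ}
In \cite{NW} the limit measure is defined by minimizing
\[
I_\alpha(\eta)=-\Sigma(\eta)+2\sup_\C\big(U^\eta-Q/\alpha\big)
\]
over compactly supported probability measures of finite energy with
$\eta(\G)=0$. For every $\alpha=R^2\ge100$, the unique minimizer is
$\mu_R/\alpha$. Indeed, let $\eta$ have mass $\alpha$ and $\eta(\G)=0$. Since
$\tau_R$ also has mass $\alpha$, \eqref{eq:sweep} gives
\[
\alpha^2I_\alpha(\eta/\alpha)\ge-\Sigma(\eta)+2\int(U^\eta-Q)\,\diff\tau_R
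=\|\eta-\mu_R\|^2+\Sigma(\mu_R)-2\int Q\,\diff\tau_R.
\]
By \eqref{eq:UR}, equality holds for $\eta=\mu_R$, and the claim follows from
(P1). In particular, the properties listed in Proposition~\ref{prop:u} determine
$\mu$, and hence also $u$ and $\Omega$.

\subsection{Circular forbidden regions}
Following \cite{NW}, we say that $\G$ is \emph{disk-like} with center $z_0\in\G$
and radius $r$ if a conformal map $\phi\colon\G\to\D(0,1)$ with $\phi(z_0)=0$
satisfies $|\phi'(z_0)|=1/r$ and
\begin{equation}\label{eq:disklike}
|\phi(z)|\ge\frac{|z-z_0|}r\exp\Big(-\frac{|z-z_0|^2}{2\e r^2}\Big),
\qquad z\in\G.
\end{equation}

\begin{prop}
The forbidden region $\Omega$ is the disk $B=\D(z_0,\sqrt\e\,r)$ if and only if
$\G$ is disk-like with center $z_0$ and radius $r$.
\end{prop}

\begin{proof}
Let $t=\e r^2$. If $z_0\in\G\subset B$, the function
$v_0=U^{m|_B}-tU^{\omega_{z_0}}$ vanishes off $B$, is strictly positive in
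$B\setminus\G$, and by \eqref{eq:green} satisfies
\[
v_0(z)=\frac{|z-z_0|^2}2-t\log\frac{|z-z_0|}{r|\phi(z)|},\qquad z\in\G.
\]
So disk-likeness means precisely that $v_0\ge0$ and $v_0(z_0)=0$.

Suppose that $\G$ is disk-like. The right-hand side of \eqref{eq:disklike}
equals $1$ on $\partial B$, so $\G\subset B$; and $r\le1$ by Schwarz's lemma. The
pair $(Q-v_0,t\delta_{z_0})$ then has the properties in
Proposition~\ref{prop:u}, and uniqueness gives $\Omega=B$.

Conversely, if $\Omega=B$, then $U^\nu=t\log|\cdot-z_0|$ off $B$. The set
$S\cap\overline\G\supset\supp\nu$ has zero area, since $v$ is real-analytic and
non-constant in $\G$. Its complement is connected by
Lemma~\ref{lem:contact}(b). By harmonic continuation the identity holds almost
everywhere, so $\nu=t\delta_{z_0}$. Hence $z_0\in S\cap\G$ and $v=v_0$, which
shows that $\G$ is disk-like.
\end{proof}

\begin{rem}
For a disk-like hole, \eqref{eq:J} gives $J=\frac14\e^2r^4$. When $\G$ is a disk,
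this is the constant found in \cite{Nishry}.
\end{rem}

\end{document}
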